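\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nnorm}[1]{\lvert\!|\!| #1|\!|\!\rvert}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
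\newcommand{\bK}{\mathbf{K}}
\newcommand{\mm}{\mathbf{m}}

\title{Joint ergodicity of polynomial actions of countable rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37A44; Secondary: 37A30, 28D15}
\keywords{Joint ergodicity, ring actions, positive characteristic, box seminorms}

\begin{document}

\begin{abstract}
Best and Ferr\'e Moragues asked for which actions of a countable ring all families of independent polynomials are jointly ergodic. We answer their question for every countable infinite integral domain, in any characteristic. We also give a criterion for one family at a time. Over a ring that is finitely generated or contains an infinite field, polynomial maps into a module are jointly ergodic exactly when they satisfy the product and difference ergodicity conditions. For the ring $\Z$ this is a recent theorem of Koutsogiannis, Kuca and Sun. Finally, we show that this criterion is false over $\Z[t_1,t_2,\dots]$, even for two independent polynomials and a weakly mixing action.
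\end{abstract}

\maketitle

\section{Introduction}

Answering a question of Bergelson \cite{B96}, Frantzikinakis and Kra \cite{FKra} proved that multiple ergodic averages of a totally ergodic transformation along independent integer polynomials converge to the product of the integrals. Best and Ferr\'e Moragues \cite{BFM} asked what happens when $\Z$ is replaced by another ring.\footnote{Rings are commutative and have an identity, which subrings share.} Their question involves two notions.

Let $G,H$ be countable abelian groups and let $(T_g)_{g\in G}$ be a measure-preserving action on $(X,\mu)$. Maps $p_1,\dots,p_k\colon H\to G$ are \emph{jointly ergodic} for this action if
\[
\lim_{N\to\infty}\frac1{|\Phi_N|}\sum_{n\in\Phi_N}T_{p_1(n)}f_1\cdots T_{p_k(n)}f_k=\prod_{i=1}^k\int f_i\,d\mu
\]
in $L^2(\mu)$, for all $f_i\in L^\infty(\mu)$ and all F\o lner sequences $(\Phi_N)$ in $H$. Polynomials $p_1,\dots,p_k\in R[x]$ are \emph{independent} if no nontrivial $R$-linear combination of them is constant.

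\begin{problem}[\cite{BFM}]
Determine the actions of a countable ring $R$ with the following property:
\begin{itemize}
\item[$(**)$] every independent family in $R[x]$ is jointly ergodic.
\end{itemize}
\end{problem}

By \cite[Theorems 1.2 and 1.6]{BFM}, the answer is ergodicity for fields of characteristic zero and total ergodicity for \emph{good} rings. These are the countable domains of characteristic zero whose nonzero ideals have finite index. Positive characteristic and ideals of infinite index were both left open there. Related work in positive characteristic includes the results of Ackelsberg and Bergelson on global fields \cite{AB2} and on polynomial patterns in finite fields \cite{AB1}.

A finer question is to decide whether one given family is jointly ergodic. Berend and Bergelson \cite{BB} did this for the linear iterates of commuting transformations, in terms of the ergodicity of their product and of their differences. Donoso, Koutsogiannis and Sun \cite{DKS} conjectured the same criterion for polynomial maps $\Z^L\to\Z^D$. After the work of Frantzikinakis and Kuca \cite{FK1,FK2}, the conjecture was proved in full by Koutsogiannis, Kuca and Sun \cite[Theorem 1.13]{KKS}. We address both questions over general rings, starting with the finer one.

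\subsection{A criterion for joint ergodicity of polynomials}

For $q\colon H\to G$, let $\gen q$ be the subgroup generated by the elements $q(n)-q(0)$. A family $(S_n)_{n\in H}$ of transformations is \emph{ergodic} if the F\o lner averages of $S_nf$ converge to $\int f$ for every $f\in L^2$. The maps $p_1,\dots,p_k$ are \emph{good for equidistribution} if the F\o lner averages of $\exp(2\pi i\sum_j\alpha_j(p_j(n)))$ tend to $0$ whenever $\alpha_1,\dots,\alpha_k\colon G\to\mathbb R/\Z$ are eigenvalues of the action, not all zero.

\begin{theorem}\label{main}
Let $R$ be a countable ring satisfying one of the following:
\begin{itemize}
\item[(a)] $R$ is finitely generated, or a localization of a finitely generated ring, or good;
\item[(b)] $R$ contains an infinite field.
\end{itemize}
Let $M$ be a countable $R$-module, let $p_1,\dots,p_k\colon R^L\to M$ be polynomials with coefficients in $M$, and put $p_0=0$. For every measure-preserving action $(T_g)_{g\in M}$, the following are equivalent.
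\begin{itemize}
\item[(i)] $p_1,\dots,p_k$ are jointly ergodic.
\item[(ii)] $(T_{p_1(n)}\times\dots\times T_{p_k(n)})_n$ is ergodic, and so is $(T_{p_i(n)-p_j(n)})_n$ for $1\le i<j\le k$.
\item[(iii)] $\gen{p_i-p_j}$ acts ergodically for $0\le i<j\le k$, and $p_1,\dots,p_k$ are good for equidistribution.
\end{itemize}
\end{theorem}

The theorem applies to $\F_q[t]$, to $\Z[t_1,\dots,t_d]$ and to every countable field. It allows zero divisors and dependent polynomials, and the choice $M=R^k$ allows $k$ commuting actions. One would like to remove the hypothesis on $R$. This is impossible.

\begin{theorem}\label{counter}
Let $R$ be $\Z[t_1,t_2,\dots]$ or $\F_3[t_1,t_2,\dots]$. There is a weakly mixing action of $R$ for which the independent polynomials
\[
p_1=(x^3-x)^2,\qquad p_2=(x^3-x)^3-(x^3-x)^2
\]
satisfy \textup{(ii)} and \textup{(iii)} but are not jointly ergodic.
\end{theorem}

Theorem \ref{main} rests on a seminorm estimate for arbitrary countable abelian groups. Its hypothesis, tameness, is essentially an ascending chain condition. The definitions are given in Section \ref{s3}.

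\begin{theorem}\label{control}
Let $k\ge1$ and let $p_0,\dots,p_k$ belong to a tame group of polynomial maps $H\to G$. Then in every $G$-system, the box seminorms along the groups $\gen{p_i-p_j}$, $i\ne j$, control $p_0,\dots,p_k$.
\end{theorem}

For $H=\Z^L$ and $G=\Z^D$, an estimate of this form is \cite[Theorem 1.18]{KKS}. That theorem also bounds the degree of the seminorm, which ours does not.

\subsection{Answering the Problem, and related corollaries}

A polynomial $\eta$ is \emph{additive} if $\eta(x+y)=\eta(x)+\eta(y)$. Over a domain these are the polynomials $ax$ in characteristic zero and $\sum_ja_jx^{p^j}$ in characteristic $p$.

\begin{theorem}\label{domains}
Let $R$ be a countable infinite integral domain. An action $(T_r)_{r\in R}$ satisfies $(**)$ if and only if the action $(T_{\eta_1(n)}\times\dots\times T_{\eta_k(n)})_{n\in R}$ is ergodic for every independent family $\eta_1,\dots,\eta_k\in R[x]$ of additive polynomials.

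In particular, in characteristic zero, $(**)$ holds if and only if every nonzero ideal acts ergodically.
\end{theorem}

This contains Theorems 1.2 and 1.6 of \cite{BFM} and settles both cases left open there. For fields we can also list the families that work for all ergodic actions.

\begin{corollary}\label{fields}
Let $F$ be a countable infinite field. Polynomials $p_1,\dots,p_k\in F[x]$ are jointly ergodic for every ergodic action of $F$ if and only if $\gen{(p_1,\dots,p_k)}=F^k$. This holds if they are independent and no positive exponent occurring in them is divisible by the characteristic.
\end{corollary}

For a ring as in Theorem \ref{main}, with or without zero divisors, $(**)$ is equivalent to the product condition in (ii) for all independent families. Indeed, each difference $p_i-p_j$ is itself an independent family. We do not settle the Problem for the remaining rings with zero divisors. Nor do we know whether Theorem \ref{main} holds for all countable Noetherian rings.

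\subsection{Outline of the paper}

Section \ref{s2} collects the results that we quote. In Section \ref{s3} we prove Theorem \ref{control}. The proof combines Bergelson's PET induction \cite{B87}, arranged as in \cite{Leib}, with the seminorm smoothing idea of Frantzikinakis and Kuca \cite{FK1,FK2}. We ask of PET only that it produce nonzero directions, and the chain condition does the rest. Section \ref{s4} contains the ring theory and the proofs of Theorems \ref{main} and \ref{domains}. Theorem \ref{counter} is proved in Section \ref{s5}.

\section{Preliminaries}\label{s2}

\subsection{Notation}

Throughout, $G$ and $H$ are countable abelian groups. A \emph{$G$-system} is a standard probability space $(X,\mu)$ with a measure-preserving action $(T_g)_{g\in G}$. A \emph{factor} is an invariant $\sigma$-algebra, which we also regard as a system. For a subgroup $A\le G$, the factor of $A$-invariant sets is $\cI(A)$. We put $\T=\mathbb R/\Z$ and $e(t)=\exp(2\pi it)$.

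The symbol $\E_{n\in S}$ denotes the average over a finite set $S$. We write $\E_{n\in H}$, or just $\E_n$, for the common limit of the averages along all F\o lner sequences in $H$. Subgroups of infinite index have density zero, so finitely many of their cosets never cover the group.

Let $\partial_hq(n)=q(n+h)-q(n)$. A map $q\colon H\to G$ is \emph{polynomial of degree at most $d$} if $\partial_{h_0}\cdots\partial_{h_d}q=0$ for all $h_0,\dots,h_d$. It is \emph{affine} if it has degree at most $1$. Maps are \emph{essentially distinct} if their pairwise differences are nonconstant.

\subsection{Background in ergodic theory}

\begin{theorem}[Zorin-Kranich {\cite[Theorem 1.1]{ZK}}]\label{conv}
For polynomial maps $p_i\colon H\to G$ and bounded functions $f_i$ on a $G$-system, the limit $\E_n\prod_iT_{p_i(n)}f_i$ exists in $L^2(\mu)$.
\end{theorem}

In particular, given $p_0,\dots,p_k$, we may define
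\[
\Lambda(f_0,\dots,f_k)=\E_n\int T_{p_0(n)}f_0\cdots T_{p_k(n)}f_k\,d\mu .
\]
Applying the theorem to a rotation shows that $\E_ne(P(n))$ exists for each polynomial map $P\colon H\to\T$. We call $P$ \emph{biased} if this limit is nonzero.

We use the van der Corput inequality in the following form; see \cite[Lemma 2.3]{BFM}. The limits in it will always exist by Theorem \ref{conv}.

\begin{lemma}\label{vdc}
If $(x_n)_{n\in H}$ is bounded in a Hilbert space and $S\subseteq H$ is finite and nonempty, then
\[
\|\E_nx_n\|^2\le\E_{a,b\in S}\E_n\langle x_{n+a},x_{n+b}\rangle .
\]
Hence $\E_nx_n=0$ if there are distinct $a_1,a_2,\ldots\in H$ with $\E_n\langle x_{n+a_j-a_i},x_n\rangle=0$ for all $i<j$.
\end{lemma}

\subsection{Joint ergodicity}

We need the following case of the criterion of Frantzikinakis \cite{Fr}, as extended to abelian groups in \cite{BFM}.

\begin{theorem}[{\cite[Theorem 1.1]{BFM}}]\label{criterion}
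Consider an ergodic $G$-system on which some Gowers--Host--Kra seminorm is a norm. Maps $p_1,\dots,p_k\colon H\to G$ that are good for equidistribution for this system are jointly ergodic for it.
\end{theorem}

The cited theorem also assumes that the maps are good for seminorm estimates, which is automatic when the seminorm is a norm. It is stated for maps from a group to itself. To obtain the form above, let $G\times H$ act through $G$ and use the maps $(g,n)\mapsto(p_i(n),0)$.

\section{Sufficient conditions for joint ergodicity}\label{s3}

\subsection{Box seminorms and related results}

For $A\le G$, let $X^{[A]}$ be the relatively independent self-joining of $X$ over $\cI(A)$, with the diagonal action of $G$, and let $f^{[A]}=f\otimes\bar f$. For a list $\bB=(B_1,\dots,B_r)$ of subgroups, iterate this construction to obtain a system $X^{[\bB]}$ and a function $f^{[\bB]}$ on it. The \emph{box seminorm} of $f\in L^\infty(\mu)$ is given by $\nnorm f_\bB^{2^r}=\int f^{[\bB]}$. From the definition and the mean ergodic theorem,
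\begin{gather}
\nnorm f_{\bB,A}^{2^{r+1}}=\big\|\E[f^{[\bB]}\,|\,\cI(A)]\big\|_2^2=\E_{a\in A}\nnorm{f\cdot T_a\bar f}_\bB^{2^r},\label{box1}\\
\nnorm{f^{[\bB]}}_\bC=\nnorm f_{\bB,\bC}^{2^r}.\label{box2}
\end{gather}

We use the following standard facts \cite{Host,TZ,DKS}. The quantity $\nnorm f_\bB$ is a $G$-invariant seminorm bounded by $\|f\|_{2^r}$. It does not depend on the order of the list, and it does not decrease when the list is extended. There is a factor $\cZ_\bB$ such that $\nnorm f_\bB=0$ if and only if $\E[f\,|\,\cZ_\bB]=0$; thus $\nnorm\cdot_\bB$ is a norm on $L^\infty(\cZ_\bB)$. If $\nnorm f_\bB=0$, then $\nnorm{\E[f\,|\,\cW]}_\bB=0$ for every factor $\cW$. The lists $(G,\dots,G)$ give the Gowers--Host--Kra seminorms.

\begin{definition}
Let $\cD$ be a family of subgroups of $G$. A function $f$ is \emph{$\cD$-uniform} if $\nnorm f_\bB=0$ for every finite list $\bB$ from $\cD$, repetitions allowed. The family $\cD$, or the collection of box seminorms along it, \emph{controls} $p_0,\dots,p_k$ if $\Lambda(f_0,\dots,f_k)=0$ whenever some $f_l$ is $\cD$-uniform.
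\end{definition}

The factors $\cZ_\bB$, with $\bB$ from $\cD$, form a directed family, and the $\cD$-uniform functions are those orthogonal to their join. So if $\cD$ controls $p_0,\dots,p_k$, multilinearity and approximation in $L^2$ give
\begin{equation}\label{approx}
\Lambda(f_0,\dots,f_k)=\lim_\bB\Lambda\big(\E[f_0\,|\,\cZ_\bB],\dots,\E[f_k\,|\,\cZ_\bB]\big).
\end{equation}

\begin{lemma}\label{finish}
Suppose that a nonempty family $\cD$ of ergodically acting subgroups controls the polynomial maps $0,p_1,\dots,p_k$. If $p_1,\dots,p_k$ are good for equidistribution, they are jointly ergodic.
\end{lemma}

\begin{proof}
Any entry of a list can be moved to the first place, where only its invariant $\sigma$-algebra matters. Hence $\cZ_\bB=\cZ_{G,\dots,G}$ for every list $\bB$ from $\cD$. Theorem \ref{criterion} applies to this factor, so \eqref{approx} gives $\Lambda(f_0,\dots,f_k)=\prod_i\int f_i$ for all bounded $f_0,\dots,f_k$. This identifies the limit in Theorem \ref{conv}.
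\end{proof}

The next lemma is a form of the dual--difference interchange of Peluse and Prendiville \cite{PP}; see also \cite{Fr}.

\begin{lemma}\label{interchange}
Let $(F_n)_{n\in H}$ be uniformly bounded functions such that $D=\E_nF_n$ and $\tilde D=\E_nF_n^{[\bB]}$ exist in $L^2$. If $\nnorm D_{\bB,A}>0$, then $\E[\tilde D\,|\,\cI(A)]\ne0$.
\end{lemma}

\begin{proof}
Let $r$ be the length of $\bB$ and let $S\subseteq H$ be finite. By \eqref{box1} and the convexity of $\nnorm\cdot_\bB^{2^r}$,
\[
\nnorm{\E_{n\in S}F_n}_{\bB,A}^{2^{r+1}}\le\E_{a\in A}\E_{n,m\in S}\nnorm{F_n\cdot T_a\bar F_m}_\bB^{2^r}
=\big\|\E\big[\E_{n\in S}F_n^{[\bB]}\,\big|\,\cI(A)\big]\big\|_2^2 .
\]
Let $S$ run through a F\o lner sequence.
\end{proof}

For affine maps we have Host's estimate \cite{Host}, whose proof we recall.

\begin{lemma}\label{linear}
If $q_1,\dots,q_r\colon H\to G$ are affine and $|g_i|\le1$, then
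\[
\Big\|\E_n\prod_{i=1}^rT_{q_i(n)}g_i\Big\|_2\le\nnorm{g_1}_{\gen{q_1},\gen{q_1-q_2},\dots,\gen{q_1-q_r}}.
\]
\end{lemma}

\begin{proof}
We may assume that $q_i(0)=0$. The case $r=1$ is the mean ergodic theorem. For $r\ge2$ put $\bB=(\gen{q_1-q_2},\dots,\gen{q_1-q_r})$. Apply Lemma \ref{vdc}, compose with $T_{-q_r(n)}$, and use the Cauchy--Schwarz inequality and the induction hypothesis for the maps $q_i-q_r$, $i<r$. This bounds the square of the left side by
\[
\E_{a,b\in S}\nnorm{T_{q_1(a)}g_1\cdot T_{q_1(b)}\bar g_1}_\bB\le\big\|\E_{a\in S}T_{q_1(a)}g_1^{[\bB]}\big\|_2^{2/2^{r-1}},
\]
where we used H\"older's inequality. Along a F\o lner sequence the last expression tends to $\nnorm{g_1}_{\bB,\gen{q_1}}^2$.
\end{proof}

\subsection{Tame groups and PET induction}

\begin{definition}\label{tame}
Let $\cP$ be an additive group of polynomial maps $H\to G$ that contains the constants. We call $\cP$ \emph{tame} if there is a subgroup $H_0\le H$ with the following properties.
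\begin{itemize}
\item[(T1)] If $q\in\cP$ and $h\in H_0$, then $q(\cdot+h)\in\cP$.
\item[(T2)] Either $H_0=H$, or the following holds for every $K\le G$ and $q\in\cP$: if $\partial_hq$ is constant modulo $K$ for all $h$ in a finite index subgroup of $H_0$, then $q$ is affine modulo $K$.
\item[(T3)] The finite sums of groups $\gen q$, $q\in\cP$, satisfy the ascending chain condition.
\end{itemize}
\end{definition}

The van der Corput shifts will be taken from $H_0$. Choosing $H_0$ small keeps $\cP$ small enough for (T3).

\begin{proposition}\label{pet}
Assume \textup{(T1)} and \textup{(T2)}, and let $\cD$ consist of the groups $\gen q$ with $q\in\cP$ affine and nonconstant. Then $\cD$ controls any essentially distinct $p_0,\dots,p_k\in\cP$, $k\ge1$, in every $G$-system.
\end{proposition}

\begin{proof}
For $q\in\cP$ consider the subgroup $\mathrm{St}(q)=\{h\in H_0:\partial_hq\text{ is constant}\}$.

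Suppose first that $\mathrm{St}(q)$ has finite index in $H_0$ for some $q\in\cP$ of degree $d\ge2$. By (T2), $H_0=H$. Choose $h_1,\dots,h_{d-1}$ so that the affine map $q'=\partial_{h_1}\cdots\partial_{h_{d-1}}q\in\cP$ is nonconstant. We have $\partial_hq'=0$ for $h\in\mathrm{St}(q)$, so $A=\gen{q'}\in\cD$ is finite. The term $a=0$ in \eqref{box1} gives $\nnorm f_{A,A}^4\ge\|f\|_2^4/|A|$. Thus only $0$ is $\cD$-uniform, and there is nothing to prove.

We may therefore assume that $\mathrm{St}(q)$ has infinite index in $H_0$ for every nonaffine $q\in\cP$. We prove the following.

\smallskip\noindent\emph{Claim.} Let $q_1,\dots,q_r\in\cP$ be nonconstant and essentially distinct, with $q_1$ of maximal degree. If $g_1,\dots,g_r$ are bounded and $g_1$ is $\cD$-uniform, then $x_n=\prod_iT_{q_i(n)}g_i$ satisfies $\E_nx_n=0$.
\smallskip

The proposition follows from this. Indeed, if $f_l$ is $\cD$-uniform, choose $j\ne l$ maximizing $\deg(p_l-p_j)$, compose with $T_{-p_j(n)}$, and apply the Claim to the maps $p_i-p_j$, $i\ne j$. Among these, $p_l-p_j$ has maximal degree, since $p_i-p_j=(p_i-p_l)+(p_l-p_j)$.

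The \emph{leading term} of a map of degree $d\ge1$ is its class modulo maps of smaller degree. The \emph{weight} of a family is $(w_1,w_2,\dots)$, where $w_d$ counts its distinct leading terms of degree $d$. Weights are well ordered by comparison at the largest index where they differ, and we induct on the weight. If $\deg q_1=1$, the Claim follows from Lemma \ref{linear}.

Let $\deg q_1\ge2$. For $h\in H_0$, let $Q_h$ consist of $q_1,\dots,q_r$ and the translates $q_i(\cdot+h)$ of the nonaffine $q_i$. It has the same leading terms as the original family. For nonaffine $q_i$ and any $j$, the set of $h$ for which $q_i(\cdot+h)-q_j$ is constant is empty or a coset of $\mathrm{St}(q_i)$. So the members of $Q_h$ are essentially distinct unless $h$ lies in one of finitely many cosets of subgroups of infinite index. We can recursively choose distinct $a_1,a_2,\ldots\in H_0$ whose differences $a_j-a_i$, $i<j$, avoid these cosets. By Lemma \ref{vdc}, it suffices to show that $\E_n\langle x_{n+h},x_n\rangle=0$ for each such difference $h$.

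On merging the two factors that come from each affine $q_i$, we get
\[
\langle x_{n+h},x_n\rangle=\int\prod_{q\in Q_h}T_{q(n)}g_q\,d\mu ,
\]
with bounded functions $g_q$ and with $g_{q_1}=\bar g_1$. Choose $q_*\in Q_h\setminus\{q_1\}$ as follows.
\begin{itemize}
\item If some leading term in $Q_h$ differs from that of $q_1$, take $q_*$ of least degree among the maps with such a leading term. Its degree $d$ is the least in $Q_h$. Subtracting $q_*$ lowers $w_d$ by one and preserves $w_{d'}$ for $d'>d$. Moreover, $\deg(q_1-q_*)=\deg q_1$.
\item Otherwise, take $q_*$ maximizing $\deg(q_1-q_*)$. Then $\deg(q-q_*)\le\deg(q_1-q_*)<\deg q_1$ for all $q\in Q_h$.
\end{itemize}
In both cases the maps $q-q_*$, $q\in Q_h\setminus\{q_*\}$, are nonconstant and essentially distinct, they have smaller weight, and $q_1-q_*$ has maximal degree. Compose with $T_{-q_*(n)}$ and apply the induction hypothesis.
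\end{proof}

\subsection{Proof of Theorem \ref{control}}

Let $p_0,\dots,p_k$ lie in the tame group $\cP$, and put $\cG=\{\gen{p_i-p_j}:i\ne j\}$. We must show that $\cG$ controls $p_0,\dots,p_k$ in every system.

Let $\bK=(K_0,\dots,K_k)$ be a tuple of finite, possibly empty, sums of groups $\gen q$, $q\in\cP$. A \emph{$\bK$-tuple} is a tuple $(f_0,\dots,f_k)$ of bounded functions on some $G$-system in which each $f_i$ is $K_i$-invariant. Call it \emph{bad} if $\Lambda(f_0,\dots,f_k)\ne0$ although some $f_l$ is $\cG$-uniform. Conditional expectation on a factor preserves invariance and uniformity. It therefore maps a bad tuple to a bad tuple, provided that $\Lambda$ remains nonzero.

Suppose that the theorem is false. Then there is a bad $(0,\dots,0)$-tuple. By (T3) we can fix $\bK$, maximal under coordinatewise inclusion, for which some system carries a bad $\bK$-tuple. Put
\[
K=K_0\cap\dots\cap K_k,\qquad\cD=\{\gen q:q\in\cP,\ \gen q\not\subseteq K\}.
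\]

\smallskip\noindent\emph{Step 1: a system on which a box seminorm is a norm.}
No $\Gamma\in\cG$ is contained in $K$. Otherwise the $\cG$-uniform entry $f_l$ of a bad tuple would be $\Gamma$-invariant, giving $\|f_l\|_2=\nnorm{f_l}_\Gamma=0$ and hence $\Lambda=0$. So $p_0,\dots,p_k$ are essentially distinct modulo $K$.

A bad $\bK$-tuple is measurable with respect to $\cI(K)$, which is a $G/K$-system. Properties (T1) and (T2) pass to $\cP$ modulo $K$. By Proposition \ref{pet}, $\cD$ controls $p_0,\dots,p_k$ in $\cI(K)$. By \eqref{approx}, some factor $\cZ_\bA$ of this system, with $\bA$ a list from $\cD$, carries a bad $\bK$-tuple.

Consequently there is a bad $\bK$-tuple $(f_0,\dots,f_k)$ on a system $X$ where $\nnorm\cdot_{\bA,\bC}$ is a norm, for some list $\bA$ from $\cD$ and some nonempty list $\bC$ from $\cG$. Choose these data with $\bA$ as short as possible. The list $\bA$ is not empty, since otherwise the $\cG$-uniform entry would vanish. Write $\bA=(\bA',A)$ and $\bB=(\bA',\bC)$. As $A\not\subseteq K$, we can fix $i$ with $A\not\subseteq K_i$. Let $\cW$ be the join of the factors $\cZ_{\bB,\bC'}$ of $X$ over all lists $\bC'$ from $\cG$.

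\smallskip\noindent\emph{Step 2: if $(g_0,\dots,g_k)$ is a $\bK$-tuple on $X$ with $\Lambda(g_0,\dots,g_k)\ne0$, then $\E[g_j\,|\,\cW]\ne0$ for all $j\ne i$.}
Put
\[
F_n=\prod_{j\ne i}T_{p_j(n)-p_i(n)}g_j,\qquad D=\E_nF_n,\qquad D'=\E[D\,|\,\cI(K_i)].
\]
Since $\int g_iD'\,d\mu=\Lambda(g_0,\dots,g_k)$, we have $D'\ne0$. Therefore
\[
0<\nnorm{D'}_{\bB,A}=\nnorm{D'}_{\bB,A+K_i}\le\nnorm D_{\bB,A+K_i}.
\]
The equality follows from \eqref{box1}, because $(D')^{[\bB]}$ is $K_i$-invariant. The last inequality holds because $D'$ is a limit of averages of translates of $D$.

By Theorem \ref{conv} and Lemma \ref{interchange}, the function
\[
u=\E\Big[\E_n\prod_{j\ne i}T_{p_j(n)-p_i(n)}g_j^{[\bB]}\ \Big|\ \cI(A+K_i)\Big]
\]
on $X^{[\bB]}$ is nonzero. Consider the tuple with $\bar u$ in place $i$ and $g_j^{[\bB]}$ in each place $j\ne i$. Its value under $\Lambda$ is $\|u\|_2^2\ne0$. It is a $\bK'$-tuple, where $\bK'$ is obtained from $\bK$ by enlarging $K_i$ to $A+K_i$. By the maximality of $\bK$ it is not bad, so no $g_j^{[\bB]}$ with $j\ne i$ is $\cG$-uniform. By \eqref{box2}, for each such $j$ there is a list $\bC'$ from $\cG$ with $\nnorm{g_j}_{\bB,\bC'}>0$. This proves Step 2.

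\smallskip\noindent\emph{Step 3: conclusion.}
By Step 2 and multilinearity, we can replace the functions $f_j$, $j\ne i$, one after another by $\E[f_j\,|\,\cW]$ without changing $\Lambda$. Once they are $\cW$-measurable, we can do the same for $f_i$. By approximation, some factor $\cZ_{\bB,\bC'}$ carries a bad $\bK$-tuple. On this factor $\nnorm\cdot_{\bA',\bC,\bC'}$ is a norm, which contradicts the minimality of $\bA$. \qed

\subsection{The criterion for tame groups}

\begin{theorem}\label{tamecriterion}
If $p_1,\dots,p_k$ lie in a tame group of polynomial maps $H\to G$, then statements \textup{(i)--(iii)} of Theorem \ref{main} are equivalent in every $G$-system.
\end{theorem}

\begin{proof}
If $(T_{q(n)})_n$ is ergodic, then $\gen q$ acts ergodically. Applying the product condition to functions of one coordinate and to tensor products of eigenfunctions, we see that (ii) implies (iii). Theorem \ref{control} and Lemma \ref{finish} show that (iii) implies (i).

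Assume (i). By Theorem \ref{conv}, it is enough to check the ergodicity statements in (ii) for weak limits. Taking all but one or two of the functions equal to $1$ shows that $(T_{p_i(n)-p_j(n)})_n$ is ergodic for $0\le i<j\le k$. It remains to show that
\begin{equation}\label{product}
\E_n\prod_{i=1}^k\langle T_{p_i(n)}f_i,g_i\rangle=\prod_{i=1}^k\int f_i\,d\mu\int\bar g_i\,d\mu .
\end{equation}
If all the $f_i$ are eigenfunctions, this follows from (i). Let $V\subseteq L^2(\mu)$ be the orthogonal complement of the eigenfunctions. It suffices to prove that $\E_n|\langle T_{p_i(n)}f,g\rangle|^2=0$ for $f,g\in V$.

The group $\Gamma=\gen{p_i}$ acts ergodically, so its eigenfunctions are eigenfunctions of $G$. Thus $V$ contains no eigenvector of $\Gamma$. The Gaussian construction embeds the representation $V$ in $L^2(Y)$, orthogonally to the constants, for a $G$-system $Y$ that is weakly mixing under $\Gamma$; see \cite[Section 2.3 and Appendix E]{KL}. On $Y\times Y$, which is also weakly mixing under $\Gamma$, every bounded function of integral zero is $\{\Gamma\}$-uniform. Theorem \ref{control} for the pair $0,p_i$ shows that $(T_{p_i(n)}\times T_{p_i(n)})_n$ is ergodic on $Y\times Y$. Apply this to $f\otimes\bar f$ and $g\otimes\bar g$.
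\end{proof}

\begin{remark}
If $H$ is finitely generated, the translates of finitely many polynomial maps generate a finitely generated group. With the constants added it is tame, for $H_0=H$. So Theorem \ref{tamecriterion} includes \cite[Theorem 1.13]{KKS}.
\end{remark}

\section{Joint ergodicity of polynomial ring actions}\label{s4}

\subsection{Equidistribution}

In this subsection $R$ is a countable ring, $R_0\subseteq R$ is an infinite subring without zero divisors, and $p\ge0$ is its characteristic. Call a nonzero exponent $\mm\in\Z_{\ge0}^L$ \emph{primitive} if $p=0$ or some coordinate of $\mm$ is not divisible by $p$. If $p>0$, the base $p$ expansions of the coordinates give
\begin{equation}\label{digits}
x^\mm=x_{l_1}^{e_1}\cdots x_{l_s}^{e_s},
\end{equation}
where each $e_j$ is a power of $p$ and each factor occurs fewer than $p$ times. If $p=0$, we use \eqref{digits} with all $e_j=1$. Write $s(\mm)$ for the number of factors. The factors are additive, so the map $x\mapsto x^\mm$ has degree at most $s(\mm)$.

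Let $q$ be a polynomial with coefficients in an $R$-module $M$, and let $\alpha\colon M\to\T$ be a homomorphism. Since $p$-th powers are additive, $\alpha(q(x)-q(0))$ can be written as a finite sum
\begin{equation}\label{normal}
P(x)=\sum_{\mm\text{ primitive}}\psi_\mm(x^\mm),\qquad\psi_\mm\in\operatorname{Hom}(R,\T).
\end{equation}

Call $E\subseteq R_0$ \emph{large} if, for every sequence $(a_j)$ of distinct elements of $R_0$, it contains some $a_j-a_i$ with $i<j$. By Ramsey's theorem, every such sequence has a subsequence with all these differences in $E$. So finite intersections of large sets are large. Subgroups of finite index are large, and large sets contain nonzero elements. If $E$ is large and $r\in R_0\setminus\{0\}$, then $\{y\in R_0:ry\in E\}$ is large.

Let $u_1,\dots,u_L$ be the standard basis of $R^L$. By Lemma \ref{vdc},
\begin{equation}\label{biaslarge}
Q\colon R^L\to\T\text{ polynomial and biased}\ \Longrightarrow\ \{y\in R_0:\partial_{yu_l}Q\text{ is biased}\}\text{ is large}.
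\end{equation}

\begin{lemma}\label{weyl}
Let $P$ be as in \eqref{normal}, with $s(\mm)\le s$ for all terms, where $s\ge2$. Let $b\in R_0\setminus\{0\}$, and suppose that $\{y\in R_0:\partial_{byu_l}P\text{ is biased}\}$ is large for each $l$. If $s(\mm)=s$, then $\psi_\mm$ vanishes on $cR$ for some $c\in R_0\setminus\{0\}$.
\end{lemma}

\begin{proof}
Define \emph{negligible} multi-additive maps $\beta\colon R^t\to\T$ recursively. For $t=1$ this means $\beta=0$. For $t\ge2$ it means that $\beta(y,\cdot)$ is negligible for a large set of $y\in R_0$. Negligible maps form a group, which is closed under multiplying any one variable by a nonzero element of $R_0$. If $\beta$ is negligible, there are nonzero $y_1,\dots,y_{t-1}\in R_0$ with $\beta(y_1,\dots,y_{t-1},\cdot)=0$.

A biased affine map is constant. Hence \eqref{biaslarge} and induction show that if $Q$ is biased and has degree at most $t$, then $(y_1,\dots,y_t)\mapsto\partial_{y_1u_{l_1}}\cdots\partial_{y_tu_{l_t}}Q$ is negligible, for any $l_1,\dots,l_t$.

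Fix a primitive $\mm$ with $s(\mm)=s$, and order \eqref{digits} so that $e_s=1$. By the hypothesis and the previous paragraph,
\[
\beta(y_1,\dots,y_s)=\partial_{by_1u_{l_1}}\partial_{y_2u_{l_2}}\cdots\partial_{y_su_{l_s}}P
\]
is negligible. The $s$-fold difference of a product of $s$ additive maps is the symmetrization of that product. Therefore
\[
\beta(y)=\sum_{\mathbf f}\phi_{\mathbf f}(y_1^{f_1}\cdots y_s^{f_s}),\qquad\phi_{\mathbf f}\in\operatorname{Hom}(R,\T),
\]
where $\mathbf f$ runs over finitely many tuples of positive integers with least entry $1$. The term $\mathbf f$ can come only from the exponent $\sum_jf_ju_{l_j}$. For $\mathbf e=(e_1,\dots,e_s)$ we get $\phi_{\mathbf e}(z)=\psi_\mm(\kappa b^{e_1}z)$, where $\kappa$ is the product of the factorials of the multiplicities in \eqref{digits}. Note that $\kappa\ne0$ in $R_0$.

We now remove the other terms. If $\mathbf f\ne\mathbf e$, the two tuples are not proportional, so $e_if_j\ne e_jf_i$ for some $i,j$. As $R_0$ is an infinite domain, there is $r\in R_0$ with $r^{e_if_j}\ne r^{e_jf_i}$. The map
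\[
\beta(\dots,r^{f_j}y_i,\dots)-\beta(\dots,r^{f_i}y_j,\dots)
\]
is negligible. It is obtained from $\beta$ by multiplying the argument of each $\phi_{\mathbf g}$ by $r^{g_if_j}-r^{g_jf_i}$. This factor is zero for $\mathbf g=\mathbf f$ and nonzero for $\mathbf g=\mathbf e$. After finitely many such steps, we find that $\psi_\mm(c'y_1^{e_1}\cdots y_{s-1}^{e_{s-1}}y_s)$ is negligible for some nonzero $c'\in R_0$. Fix nonzero $y_1,\dots,y_{s-1}\in R_0$ for which it vanishes identically in $y_s$.
\end{proof}

This gives a Weyl theorem for arbitrary domains. For equidistribution theorems of this kind over $\F_q[t]$, see \cite{BL,A,CGLLW}.

\begin{proposition}\label{equi}
Let $R$ be a countable infinite domain, and let $P$ be as in \eqref{normal} with $L=1$. If $P$ is biased, there is $b\ne0$ such that every $\psi_m$ vanishes on $bR$.
\end{proposition}

\begin{proof}
Take $R_0=R$. Let $P_1$ be the sum of the terms whose $\psi_m$ vanishes on no nonzero ideal. Choose $b\ne0$ such that all the other $\psi_m$ vanish on $bR$. Then $\partial_{by}P=\partial_{by}P_1$ for all $y$. Suppose that $P_1$ has a term, and let $s$ be the largest $s(m)$ in it.

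If $s\ge2$, then \eqref{biaslarge} shows that Lemma \ref{weyl} applies to $P_1$, a contradiction. If $s=1$, then $P_1=\psi_1$ and $P(n+by)=P(n)+\psi_1(by)$. Since $\E_ne(P(n))$ is nonzero and translation invariant, $\psi_1(bR)=0$, again a contradiction.
\end{proof}

\subsection{Seminorm estimates}

We now verify tameness. Let $R^{(j)}$ be the subring generated by the $j$-th powers in $R$. Call $R$ \emph{power-Noetherian} if it is a Noetherian $R^{(j)}$-module for every $j\ge1$.

\begin{lemma}\label{pn}
The rings in Theorem \ref{main}\textup{(a)} are power-Noetherian. Every infinite field contains an infinite power-Noetherian subfield.
\end{lemma}

\begin{proof}
A ring $\Z[r_1,\dots,r_t]$ is a finite module over its Noetherian subring $\Z[r_1^j,\dots,r_t^j]$, so it is power-Noetherian. The property passes to localizations, because inverting a set of elements is the same as inverting their $j$-th powers.

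Differencing $x^j$ a total of $j-1$ times with step $1$ gives $j!\,x$ plus an integer. Hence $j!R\subseteq R^{(j)}$. If $R$ is good, each nonzero $R^{(j)}$-submodule of $R$ thus contains a nonzero ideal and has finite index. So good rings are power-Noetherian.

An infinite field contains $\mathbb Q$ or $\F_p(t)$, which we have covered, or else it is algebraic over $\F_p$. In the last case $F^{(j)}$ is a subfield of our field $F$. Since $F^\times$ is an increasing union of finite cyclic groups, the $j$-th powers have index at most $j$ in it. Hence $[F:F^{(j)}]\le j$.
\end{proof}

\begin{proposition}\label{ringtame}
The maps $p_1,\dots,p_k$ in Theorem \ref{main} lie in a tame group.
\end{proposition}

\begin{proof}
In case (a), let $R_0=R$. In case (b), let $R_0$ be an infinite power-Noetherian field contained in $R$. Let $M_0$ be the $R_0$-module generated by the coefficients of the $p_i$, and let $d$ bound their total degrees. Consider the group of formal polynomials
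\[
V=\bigoplus_{1\le|\mm|\le d}M_0\,x^\mm .
\]
Let $\cP$ consist of the maps defined by elements of $V$ plus arbitrary constants, and put $H_0=R_0^L$. Then (T1) is clear.

For (T2), only case (b) needs an argument. Let $K$ and $q$ satisfy its hypothesis, and let $\alpha\colon M\to\T$ be a homomorphism vanishing on $K$. Write $P=\alpha\circ(q-q(0))$ as in \eqref{normal}. Then $\partial_hP$ is constant, hence biased, for all $h$ in a finite index subgroup of $R_0^L$. If the largest $s(\mm)$ with $\psi_\mm\ne0$ were at least $2$, Lemma \ref{weyl} would give a contradiction, since the element $c$ is a unit. So $P$ is additive. As $\alpha$ was arbitrary, $q$ is affine modulo $K$.

For (T3), let $\Omega$ be the ring of endomorphisms of $V$ generated by the dilations $q(x)\mapsto q(rx)$, $r\in R_0$. On the summand $M_0x^\mm$ such a dilation is multiplication by $r^{|\mm|}$. The $\Omega$-submodules of this summand are therefore the $R_0^{(|\mm|)}$-submodules of $M_0$. It follows that $V$ is a Noetherian $\Omega$-module. For a subgroup $K\le M$, the set $V_K=\{q\in V:q(R^L)\subseteq K\}$ is a submodule, and it increases with $K$. If $K$ is a sum of groups $\gen q$, $q\in\cP$, then $K$ is generated by the values of the members of $V_K$. So the chain condition for the $V_K$ gives (T3).
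\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{domains}}

Theorem \ref{main} follows from Proposition \ref{ringtame} and Theorem \ref{tamecriterion}. Theorem \ref{domains} needs no chain condition, because all the directions supplied by Proposition \ref{pet} are already ergodic.

\begin{proof}[Proof of Theorem \ref{domains}]
Assume $(**)$, and let $\eta_1,\dots,\eta_k$ be independent and additive. Each $\eta_i(R)$ acts ergodically, so its eigenfunctions are eigenfunctions of $R$. The invariant functions of the product action are thus spanned by tensors $f_1\otimes\dots\otimes f_k$ of eigenfunctions of modulus one whose eigenvalues satisfy $\sum_i\alpha_i\circ\eta_i=0$. For such a tensor, $(**)$ gives $\prod_if_i=\prod_i\int f_i$. So each $f_i$ has nonzero integral and is constant. The product action is therefore ergodic.

Conversely, suppose that all these product actions are ergodic. Then:
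\begin{enumerate}
\item $\eta(R)$ acts ergodically for each nonzero additive polynomial $\eta$;
\item if $\eta_1,\dots,\eta_k$ are independent and additive, and eigenvalues $\alpha_1,\dots,\alpha_k$ satisfy $\sum_i\alpha_i\circ\eta_i=0$, then all $\alpha_i$ vanish.
\end{enumerate}
Let $p_1,\dots,p_k\in R[x]$ be independent. We may assume that $p_i(0)=0$. Apply Proposition \ref{pet} with $G=H=H_0=R$ and $\cP=R[x]$. Since $R$ is an infinite domain, $0,p_1,\dots,p_k$ are essentially distinct as maps, and each member of $\cD$ is the image of a nonzero additive polynomial. By (1) and Lemma \ref{finish}, it remains to show that $p_1,\dots,p_k$ are good for equidistribution.

Write $p_i(x)=\sum_m\eta_{i,m}(x^m)$, with $m$ primitive and $\eta_{i,m}$ additive. Suppose that $\sum_i\alpha_i\circ p_i$ is biased for some eigenvalues $\alpha_i$. By Proposition \ref{equi}, there is $b\ne0$ such that
\begin{equation}\label{relation}
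\sum_i\alpha_i(\eta_{i,m}(by))=0\qquad\text{for all }m\text{ and all }y\in R.
\end{equation}

In characteristic zero, $\eta_{i,m}(x)=a_{i,m}x$, and the matrix $(a_{i,m})$ has rank $k$. Given $j$, choose $c_m\in R$ and $c\ne0$ with $\sum_ma_{i,m}c_m=c\,\delta_{ij}$ for all $i$. Replace $y$ by $c_my$ in \eqref{relation} and sum over $m$. This gives $\alpha_j(bcR)=0$, so $\alpha_j=0$ by (1).

In characteristic $p$, choose $N$ with $p^N>\deg\eta_{i,m}$ for all $i,m$, and define the additive polynomials
\[
\eta_i(x)=\sum_m\eta_{i,m}\big(bx^{p^{Nm}}\big).
\]
Different values of $m$ contribute disjoint sets of monomials. So a relation $\sum_ic_i\eta_i=0$ forces $\sum_ic_i\eta_{i,m}=0$ for all $m$, and hence $\sum_ic_ip_i=0$. Thus the $\eta_i$ are independent. By \eqref{relation}, $\sum_i\alpha_i\circ\eta_i=0$, and (2) shows that all $\alpha_i$ vanish.

Finally, in characteristic zero an independent additive family consists of a single polynomial $ax$ with $a\ne0$. This gives the last assertion of the theorem.
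\end{proof}

\begin{remark}
For good rings, every nonzero ideal acts ergodically if and only if the action is totally ergodic. For $\Z[t]$ total ergodicity is not enough: pull back a weakly mixing $\Z$-action by $t\mapsto0$. In characteristic $p$ the case $k=1$ of the condition is not enough either. Over an algebraically closed field it amounts to ergodicity, since nonzero additive polynomials are surjective. But $(**)$ fails for the pair $x^p,x$ as soon as $\alpha\ne0$ and $x\mapsto-\alpha(x^p)$ are both eigenvalues.
\end{remark}

\subsection{Corollaries}

\begin{proof}[Proof of Corollary \ref{fields}]
Put $\mathbf p=(p_1,\dots,p_k)$ and assume that $\mathbf p(0)=0$. Suppose that $\gen{\mathbf p}=F^k$. Then $\gen{p_i-p_j}=F$ for $0\le i<j\le k$. If $\alpha\colon F^k\to\T$ is a nonzero homomorphism, then $\alpha\circ\mathbf p\ne0$, so $\alpha\circ\mathbf p$ is unbiased by Proposition \ref{equi}. Thus (iii) of Theorem \ref{main} holds for every ergodic action.

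If $\gen{\mathbf p}\ne F^k$, choose $(\alpha_1,\dots,\alpha_k)\ne0$ vanishing on $\gen{\mathbf p}$. The natural rotation action of $F$ on the dual of the group generated by the $\alpha_i$ is ergodic. It has the $\alpha_i$ as eigenvalues, so (iii) fails.

For the last assertion, write $\mathbf p(x)=\sum_mx^mc_m$, where each $m$ is primitive and the $c_m$ span $F^k$. If $\alpha\circ\mathbf p=0$, Proposition \ref{equi} gives $\alpha(Fc_m)=0$ for all $m$. Hence $\alpha=0$, and so $\gen{\mathbf p}=F^k$.
\end{proof}

The large intersection and topological results \cite[Corollaries 1.3 and 1.4]{BFM} are deduced there solely from joint ergodicity for all ergodic actions. They therefore hold in every characteristic for the families in Corollary \ref{fields}.

\section{Failure of the criterion for an infinitely generated ring}\label{s5}

As in Ledrappier's example \cite{Led}, we use an action by automorphisms of a compact group whose characters satisfy a linear relation. Here the relation comes from an exterior algebra.

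\begin{proof}[Proof of Theorem \ref{counter}]
The polynomials $p_1,p_2$ are monic of degrees $6$ and $9$, so they are independent. Let $E$ be the exterior algebra over $\F_3$ on generators $e_1,e_2,\dots$. For $r\in R$, let $r_{ij}$ be the coefficient of $t_it_j$ in $r$, reduced modulo $3$, and put
\[
U(r)=\prod_{i\text{ odd},\ j\text{ even}}(1+r_{ij}e_ie_j).
\]
The elements $e_ie_j$ are central and have square zero, so $U(r+r')=U(r)U(r')$. Let $X$ be the compact dual of $(E,+)$ with Haar measure, and let $\phi_a$ be the character of $X$ given by $a\in E$. Then $R$ acts on $X$ by automorphisms, with $T_r\phi_a=\phi_{U(r)a}$.

For $n\in R$, let $\sum_ia_it_i$ be the linear part of $n$ modulo $3$, and put
\[
v=v(n)=\sum_{i\text{ odd}}a_ie_i,\qquad w=w(n)=\sum_{j\text{ even}}a_je_j .
\]
Modulo $3$, the element $n^3-n$ has no constant term and has linear part $-\sum_ia_it_i$. So for $i\ne j$, the coefficient of $t_it_j$ is $2a_ia_j$ in its square and $0$ in its cube. For $c\in\F_3$, the identities $e_i^2=0$ and $w^2=0$ give
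\[
\prod_{i\text{ odd}}\prod_{j\text{ even}}(1+ca_ia_je_ie_j)=\prod_{i\text{ odd}}(1+ca_ie_iw)=1+cvw .
\]
Consequently
\begin{equation}\label{Uvalues}
U(p_1(n))=1-vw,\qquad U(p_2(n))=U(p_1(n)-p_2(n))=1+vw .
\end{equation}
In particular $U(p_1(n))+U(p_2(n))=2$, which means that
\[
T_{p_1(n)}\phi_1\cdot T_{p_2(n)}\phi_1=\phi_2\qquad\text{for every }n\in R.
\]
Since $\int\phi_1=0$ and $|\phi_2|=1$, the polynomials are not jointly ergodic.

It remains to check (ii). Let $a,b\in E$ with $a\ne0$, and choose $N$ so that both lie in the subalgebra $E_N$ generated by $e_1,\dots,e_N$. Suppose that neither $v(n)$ nor $w(n)$ lies in $E_N$. Then $v,w,e_1,\dots,e_N$ are linearly independent, so $vwa\notin E_N$ and $(1\pm vw)a\ne b$. The remaining $n$ lie in two subgroups of infinite index in $R$. By \eqref{Uvalues}, for each $q\in\{p_1,p_2,p_1-p_2\}$ we therefore have
\[
\langle T_{q(n)}\phi_a,\phi_b\rangle=0\quad\text{for all }n\text{ outside a set of density zero}.
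\]
The characters form an orthonormal basis, and norm limits exist by Theorem \ref{conv}. It follows that $(T_{p_1(n)-p_2(n)})_n$ and $(T_{p_1(n)}\times T_{p_2(n)})_n$ are ergodic. So is $(T_{p_1(n)}\times T_{p_1(n)})_n$, and hence the action is weakly mixing. Thus (ii) holds. The implication from (ii) to (iii) did not use tameness, so (iii) holds too.
\end{proof}

By Lemma \ref{finish}, the same example shows that Theorem \ref{control} is false without (T3).

\end{document}
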